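\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[A short proof of weak containment]{A short proof of weak containment by restrictions of induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim}.\space}{\hfill $\blacksquare$\par\medskip}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\begin{abstract}
A locally compact group $G$ is called {\it QSIN} when $\mr L^1(G)$ has a quasi-central bounded approximate identity. Wiersma proved that every unitary representation $\pi$ of a closed subgroup $H$ of such a group is weakly contained in $(\Ind_H^G\pi)|_H$. We give a short proof which works directly from the definition. The approximate identity yields linear multiplication operators that asymptotically commute with translation by $H$, and the theorem follows from a single norm inequality.
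\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a closed subgroup of a locally compact group $G$, and let $\pi$ be a (continuous unitary) representation of $H$. The induced representation $\Ind_H^G\pi$ acts on sections of a Hilbert bundle over $G/H$, and $H$ acts by $\pi$ on the fibre over the base point. If $H$ is open, this point has positive measure, so $\pi$ is a subrepresentation of $(\Ind_H^G\pi)|_H$. For other subgroups one can still ask whether $\pi$ is weakly contained in $(\Ind_H^G\pi)|_H$.

Questions of this kind go back to Fell's work of the 1960s (see \cite{fell1,fell2}), which gives a positive answer when $H$ is normal. Henrichs studied their relation to compactness conditions on $G$ in \cite{hen}. In 1979 Cowling and Rodway proved that, when $G$ has small invariant neighbourhoods, every matrix coefficient of $H$ extends to one of $G$ (see \cite{cr}). Motivated by their argument, Wiersma obtained the following result in 2017. The QSIN groups in its statement include the groups with small invariant neighbourhoods and, by \cite{lr}, the amenable groups.

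\begin{theorem}[Wiersma {\cite[Theorem 3.1]{w}}]\label{intro main}
Every representation $\pi$ of a closed subgroup $H$ of a QSIN group $G$ is weakly contained in $(\Ind_H^G\pi)|_H$.
\end{theorem}

\noindent Wiersma deduced that if a QSIN group $G$ has a closed subgroup isomorphic to $\mathbb F_2$, then local reflexivity fails for $\mr C^*(G)$ and the local lifting property fails for $\mr C^*_r(G)$.

The purpose of this paper is to give a simpler proof of Theorem \ref{intro main}. The only earlier proof known to us is the original one. It begins with a theorem of Stokke \cite[Theorem 2.6]{stokke}, which provides a quasi-central approximate identity $\{e_\alpha\}$ of probability densities with shrinking supports. Averaging $e_\alpha$ against the orbit of a vector then gives vector-valued functions $f_\alpha$, and the test vectors are $g\mapsto f_\alpha(g)/\|f_\alpha(g)\|^{1/2}$. Most of the work consists of estimating the pointwise directions and lengths of these vectors, separately and uniformly under translation by compact subsets of $H$.

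Two changes make both Stokke's theorem and these estimates unnecessary. First, we fix one continuous section $F$, independent of $\alpha$, and multiply it by a scalar function built from $|e_\alpha|$. The product is linear in $F$, and its norm is given by an exact formula. Second, we compare kernels in $\mr C^*(H)$ instead of approximating matrix coefficients. The outcome is the inequality
$$ \|\pi(a)F(e)\|\leq \sup_\alpha\|e_\alpha\|_1^{1/2}\,\|F\|_\infty\,\big\|(\Ind_H^G\pi)|_H(a)\big\|\qquad (a\in \mr C^*(H)).$$
The size of the constant does not matter for an inclusion of kernels, so $e_\alpha$ need not be positive, of norm one, or supported near the identity.

Several ingredients are borrowed. Averaging $e_\alpha$ over cosets, so that conjugation becomes translation, and then taking a square root is the strategy of \cite{w}. Square roots of scalar averages also occur in \cite{w2}, in an argument about regular representations. The square root step itself is the familiar passage from $\mr L^1$ to $\mr L^2$ in the Hulanicki--Reiter theorem (see \cite[Appendix G]{bhv}). Localizing a section at the base point by scalar functions is a classical device for normal subgroups; see \cite{fer} for a recent use in the setting of Fell bundles.

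Section \ref{background} fixes conventions, and Section \ref{main section} contains the proof and two remarks on it. No countability or unimodularity assumptions are made.

\section{Background and Notation}\label{background}

Throughout, $G$ is a locally compact group with identity $e$ and $H$ is a closed subgroup. Integrals over groups are taken with respect to left Haar measure, $\Delta_G$ and $\Delta_H$ are the modular functions, and $\dot g=gH$. For a function $f$ on $G$ we write $L_sf(g)=f(s^{-1}g)$.

\subsection{Weak containment of representations}

We use the same symbol for a representation of $H$ and for its integrated form on $\mr C^*(H)$. A representation $\pi$ is {\it weakly contained} in $\sigma$ when $\ker\sigma\subset\ker\pi$ in $\mr C^*(H)$. For the equivalence with the definition by positive definite functions, see \cite[Theorem F.4.4]{bhv}.

\subsection{QSIN groups}\label{qsin}

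Conjugation by $s\in G$ acts isometrically on $\mr L^1(G)$ through the formula $\tau(s)k(g)=\Delta_G(s)k(s^{-1}gs)$. A bounded approximate identity $\{e_\alpha\}$ of $\mr L^1(G)$ is {\it quasi-central} if $\|\tau(s)e_\alpha-e_\alpha\|_1\to0$ uniformly for $s$ in compact sets, and $G$ is {\it QSIN} if one exists. We may take $e_\alpha\in\Cc(G)$, by passing to a net $\{e_{\alpha,n}\}\subset\Cc(G)$ with $\|e_{\alpha,n}-e_\alpha\|_1<1/n$.

The following property of approximate identities is standard, and we include the proof for completeness.

\begin{lemma}\label{bai}
If $\{e_\alpha\}$ is a bounded approximate identity of $\mr L^1(G)$ and $\varphi\in\Cc(G/H)$, then $\int_G e_\alpha(g)\varphi(\dot g)\,dg\to\varphi(\dot e)$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By uniform continuity, there is a probability density $u\in\Cc(G)$ such that $|\varphi(t\dot g)-\varphi(\dot g)|\leq\epsilon$ for all $t\in\supp\,u$ and $g\in G$. Then
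$$\int_G(u*e_\alpha)(g)\varphi(\dot g)\,dg=\int_G\int_G u(t)e_\alpha(g)\varphi(t\dot g)\,dt\,dg$$
is within $\epsilon\|e_\alpha\|_1$ of $\int_G e_\alpha(g)\varphi(\dot g)\,dg$. It converges to $\int_G u(g)\varphi(\dot g)\,dg$, which is within $\epsilon$ of $\varphi(\dot e)$.
\end{proof}

\subsection{Induced representations}

Our conventions are those of \cite{kt} and \cite{w}. Put $\delta(h)=(\Delta_H(h)/\Delta_G(h))^{1/2}$ for $h\in H$. There are a continuous function $\rho\colon G\to(0,\infty)$ with $\rho(gh)=\delta(h)^2\rho(g)$ and a Radon measure $d\dot g$ on $G/H$ for which Weil's formula holds:
\begin{equation}\label{weil}
\int_{G/H}\int_H k(gh)\,dh\,d\dot g=\int_G k(g)\rho(g)\,dg\qquad(k\in\Cc(G)).
\end{equation}
Given a representation $\pi$ of $H$ on $\Hi_\pi$, let $\mc F(G,\pi)$ consist of the continuous functions $f\colon G\to\Hi_\pi$ which are compactly supported modulo $H$ and satisfy $f(gh)=\delta(h)\pi(h^{-1})f(g)$. The representation $\Ind_H^G\pi$ acts by the translations $L_s$ on the completion of $\mc F(G,\pi)$ in the norm
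$$\|f\|^2=\int_{G/H}\frac{\|f(g)\|^2}{\rho(g)}\,d\dot g.$$

We write $\mc X$ for the space defined like $\mc F(G,\pi)$, but with the rule $F(gh)=\pi(h^{-1})F(g)$. It is invariant under left translation. For $F\in\mc X$ the function $\dot g\mapsto\|F(g)\|$ belongs to $\Cc(G/H)$, and we denote its maximum by $\|F\|_\infty$.

The values $F(e)$, for $F\in\mc X$, are dense in $\Hi_\pi$. Indeed, $F(g)=\int_H\psi(gh)\pi(h)\xi\,dh$ defines an element of $\mc X$ for all $\psi\in\Cc(G)$ and $\xi\in\Hi_\pi$, and $F(e)$ is close to $\xi$ when $\psi\geq0$ is supported near $e$ and $\int_H\psi(h)\,dh=1$.

\section{Main result}\label{main section}

\begin{theorem}\label{main thm}
Let $G$ be a QSIN group, $\pi$ a representation of a closed subgroup $H$, and $\sigma=(\Ind_H^G\pi)|_H$. Then $\pi$ is weakly contained in $\sigma$.
\end{theorem}

\begin{proof}
For $k\in\Cc(G)$ and $F\in\mc X$, put
$$ v_k(g)=\left(\int_H|k(gh)|\,\delta(h)^{-2}\,dh\right)^{1/2}\qquad\text{and}\qquad T_kF=v_kF.$$
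The function $v_k$ is continuous, and $v_k(gh)=\delta(h)v_k(g)$ by left invariance of Haar measure. So $T_k$ is a linear map from $\mc X$ to $\mc F(G,\pi)$.

\begin{claim}
For $k,l\in\Cc(G)$, $F\in\mc X$ and $s\in H$,
\begin{itemize}
\item[(a)] $\|T_kF\|^2=\int_G|k(g)|\,\|F(g)\|^2\,dg$,
\item[(b)] $\|T_kF-T_lF\|\leq\|k-l\|_1^{1/2}\|F\|_\infty$,
\item[(c)] $\sigma(s)T_kF=T_{\tau(s)k}L_sF$.
\end{itemize}
\end{claim}

\begin{claimproof}
Part (a) is \eqref{weil} applied to the function $g\mapsto|k(g)|\,\|F(g)\|^2/\rho(g)$. Part (b) follows from (a), since $|v_k-v_l|^2\leq|v_k^2-v_l^2|\leq v_{k-l}^2$ pointwise. For (c), right invariance of the measure $dh/\Delta_H(h)$ gives
$$ v_{\tau(s)k}(g)^2=\int_H|k(s^{-1}ghs)|\,\Delta_G(hs)\,\frac{dh}{\Delta_H(h)}=v_k(s^{-1}g)^2,$$
so that $L_s(v_kF)=v_{\tau(s)k}L_sF$.
\end{claimproof}

Let $\{e_\alpha\}\subset\Cc(G)$ be a quasi-central approximate identity with $\|e_\alpha\|_1\leq M$. Fix $F\in\mc X$ and $a\in\Cc(H)$, and define $a*F\in\mc X$ by
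$$(a*F)(g)=\int_H a(s)F(s^{-1}g)\,ds.$$
By (c) and Fubini's theorem (after pairing with an element of $\mc F(G,\pi)$),
$$\sigma(a)T_{e_\alpha}F-T_{e_\alpha}(a*F)=\int_H a(s)\,\big(T_{\tau(s)e_\alpha}-T_{e_\alpha}\big)L_sF\,ds.$$
Since $a$ has compact support, (b) yields
\begin{equation}\label{intertwine}
\|\sigma(a)T_{e_\alpha}F-T_{e_\alpha}(a*F)\|\leq\|F\|_\infty\int_H|a(s)|\,\|\tau(s)e_\alpha-e_\alpha\|_1^{1/2}\,ds\to0.
\end{equation}

Now $(a*F)(e)=\pi(a)F(e)$, because $F(s^{-1})=\pi(s)F(e)$ for $s\in H$. Therefore
\begin{align*}
\|\pi(a)F(e)\|&=\lim_\alpha\left|\int_G e_\alpha(g)\,\|(a*F)(g)\|^2\,dg\right|^{1/2} &&\text{by Lemma \ref{bai}}\\
&\leq\limsup_\alpha\|T_{e_\alpha}(a*F)\| &&\text{by (a)}\\
&=\limsup_\alpha\|\sigma(a)T_{e_\alpha}F\| &&\text{by \eqref{intertwine}}\\
&\leq M^{1/2}\,\|F\|_\infty\,\|\sigma(a)\| &&\text{by (a).}
\end{align*}
The inequality between the first and last terms extends by continuity to all $a\in\mr C^*(H)$. If $\sigma(a)=0$, then $\pi(a)$ vanishes on the dense set $\{F(e):F\in\mc X\}$. Hence $\ker\sigma\subset\ker\pi$.
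\end{proof}

\begin{remark}
Quasi-centrality enters only in \eqref{intertwine}, and only for $s\in H$. If $H$ is normal, then $\delta=1$ and $L_sv_k=v_k$ for $s\in H$, so the left side of \eqref{intertwine} is zero for every bounded approximate identity in $\Cc(G)$. The proof thus also recovers Fell's result for closed normal subgroups of arbitrary locally compact groups.
\end{remark}

\begin{remark}
The proof in \cite{w} approximates each function $s\mapsto\langle\pi(s)\xi,\xi\rangle$ by single diagonal coefficients of $\sigma$, without taking sums. The operators $T_k$ do this too if, as in \cite{w}, one uses \cite[Theorem 2.6]{stokke} to choose the $e_\alpha$ to be probability densities in $\Cc(G)$ with supports shrinking to $\{e\}$. In that case (b), (c) and the polarized form of (a) give
$$\left|\langle\sigma(s)T_{e_\alpha}F,T_{e_\alpha}F\rangle-\int_G e_\alpha(g)\langle F(s^{-1}g),F(g)\rangle\,dg\right|\leq\|\tau(s)e_\alpha-e_\alpha\|_1^{1/2}\|F\|_\infty^2.$$
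By continuity of $F$, the integral tends to $\langle\pi(s)F(e),F(e)\rangle$ uniformly for $s$ in compact subsets of $H$, and $F(e)$ can be taken arbitrarily close to $\xi$.
\end{remark}

\end{document}
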